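\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\scri}{\mathscr I}

\begin{document}

\title{Newman-Penrose quantities beyond perturbation theory:\\ rotating stars and wave extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove non-perturbative results on two uses of the Weyl scalars. For a star rotating at any rate, we find the far-field deviation from Petrov type D and determine when it peaks on the equator. For wave extraction, we construct a quasi-Kinnersley tetrad on a worldtube with arbitrary slicing. It is exactly the Kinnersley tetrad in Kerr, with no mass or spin supplied, and it gives the nonlinear Bondi waveform in the limit of large radius. The construction is neither transverse nor local, and we show that both features are unavoidable.
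\end{abstract}

\section{Introduction}

Curvature invariants, and Weyl scalars in a well chosen tetrad, let one read physical information from a metric without splitting off a background. Bruni, Nerozzi and White \cite{BNW} applied them to two problems. The first is how far the exterior of a rotating star is from Petrov type D. In the Hartle-Thorne slow-rotation approximation they found numerically that the deviation is small and is largest on the equatorial plane. We derive its far-field form for exact solutions (Theorem~\ref{star}). The equatorial bound holds at large radius precisely when the quadrupole moment differs from that of Kerr.

The second problem, and our main subject, is wave extraction. In \cite{BNW}, $\Psi_4$ in a quasi-Kinnersley tetrad was seen to match the Bondi waveform in the linear regime of an axisymmetric simulation with null slicing. The choice of tetrad for a general ADM slicing was left open. We give a prescription that is exact both for Kerr at finite radius and for nonlinear radiation at null infinity (Theorem~\ref{main}). To our knowledge no earlier prescription has both properties. We also show that the transverse frames used in the quasi-Kinnersley method leave an error at infinite radius (Proposition~\ref{defect}), and that no local rule can give the correct waveform in general (Theorem~\ref{nogo}).

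\section{The spacetime of rotating stars}

The speciality index $S=27J^2/I^3$ \cite{BC} equals $1$ in type D. Berti et al.\ \cite{Berti} evaluated it for several stellar models and found that, at lowest order in the rotation rate, the deviation is governed by $Q-Q_{\rm Kerr}$, where $Q$ is the quadrupole moment. For exact solutions it is known that asymptotic speciality constrains the quadrupole \cite{ZWG}, and that type D near null infinity implies Kerr \cite{WB}. We treat all multipole orders together.

Write the stationary axisymmetric vacuum exterior as
\[
g=-f(dt-\omega\,d\phi)^2+f^{-1}k,\qquad k=e^{2\gamma}(dr^2+r^2d\theta^2)+r^2\sin^2\theta\,d\phi^2 .
\]
Let $\mathcal E$ be the Ernst potential, $\xi=(1-\mathcal E)/(1+\mathcal E)$ and $y=\cos\theta$. We take asymptotic flatness in its usual form \cite{BS,FHP}: $\gamma\to0$, and $r\xi$ is analytic at infinity in inverted Cartesian coordinates. Thus $\xi=\sum_{n\ge0}\xi_n(y)r^{-n-1}$ with polynomials $\xi_n$. Put $m_n=\xi_n(1)$. We assume $m_0=M>0$ and place the origin so that $m_1=iMa$ with $a$ real.

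The $n$th complex Geroch-Hansen moment $\mathcal M_n$ is $m_n$ plus a polynomial in the lower $m_j$ and their conjugates. For Kerr, $\mathcal M_n=m_n=M(ia)^n$ \cite{FHP}.

\begin{theorem}\label{star}
Either the exterior is Kerr near infinity, or there is a least $N\ge2$ with $\delta=\mathcal M_N-M(ia)^N\neq0$. In the second case, for a suitable orientation,
\begin{equation}\label{law}
1-S=\frac{\sin^4\theta}{r^{2N}}\,G(1/r,y),\qquad G(0,y)=\frac{3\delta^2}{4M^2}\,P_N''(y)^2 ,
\end{equation}
where $P_N$ is the Legendre polynomial and $G$ is analytic near $\{0\}\times[-1,1]$.
\end{theorem}

\begin{proof}
A superscript K denotes Kerr with the same $M$ and $a$. The Ernst equation is $(1-|\xi|^2)\nabla^2\xi=-2\bar\xi\,\nabla\xi\cdot\nabla\xi$, with flat operators. At order $r^{-n-3}$ it is Legendre's equation of degree $n$ for $\xi_n$, with a source built from $\xi_0,\dots,\xi_{n-2}$. So if the lower coefficients are those of Kerr, then $\xi_n-\xi_n^{\rm K}=(m_n-m_n^{\rm K})P_n$. By induction, either $\xi=\xi^{\rm K}$ or
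\[
\xi-\xi^{\rm K}=\delta P_N\,r^{-N-1}+O(r^{-N-2}).
\]
The derivative $\gamma_{,r}$ is $r(1-|\xi|^2)^{-2}$ times a quadratic form in $\nabla\xi$ and $\nabla\bar\xi$. Hence $\gamma=O(r^{-2})$ and $\gamma-\gamma^{\rm K}=O(r^{-N-2})$.

Up to a scalar factor, the complex Weyl tensor $E_{ij}+iB_{ij}$ of the Killing observers is the trace-free tensor \cite{Perjes,ES}
\[
A_{ij}=-\frac{r^3}{2M}\Big[D_iD_j\mathcal E+\frac{1}{2f}D_i\mathcal E\,D_j\mathcal E\Big]^{\rm TF},
\]
where $D$ is the connection of $k$. In the orthonormal polar frame of $k$, $A$ is analytic in $(1/r,\theta)$ and equals ${\rm diag}(2,-1,-1)$ at $r=\infty$. Its part linear in $\xi$ is $r^3/M$ times the trace-free flat Hessian of $\xi$. Every other term has a further factor of $\xi$, $\bar\xi$ or $\gamma$, possibly differentiated. Therefore
\begin{equation}\label{AK}
A_{ij}-A^{\rm K}_{ij}=\frac{\delta r^3}{M}\,\partial_i\partial_j\big(P_Nr^{-N-1}\big)+O(r^{-N-1}).
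\end{equation}

The matrix $A$ consists of an $(r,\theta)$ block and the entry $A_{\phi\phi}$. The block has simple eigenvalues $\lambda_1\to2$ and $\lambda_2\to-1$, which are analytic in its entries. At $r=\infty$ the differential of $\lambda_2$ is $dA_{\theta\theta}$. The splitting $d=\lambda_2-A_{\phi\phi}$ vanishes identically for Kerr, which is of type D. So (\ref{AK}) gives
\[
d=\frac{\delta}{Mr^N}(\partial_\theta^2-\cot\theta\,\partial_\theta)P_N+O(r^{-N-1})
=\frac{\delta\sin^2\theta\,P_N''(y)}{Mr^N}+O(r^{-N-1}).
\]
By axisymmetry $d$ is even in $\theta$ and vanishes on the axis, so $r^Nd/\sin^2\theta$ is analytic in $(1/r,y)$. The eigenvalues of $A$ are $\lambda_1$ and $(-\lambda_1\pm d)/2$, and $S=6({\rm tr}A^3)^2/({\rm tr}A^2)^3$. With $X=d^2/\lambda_1^2$ this gives $1-S=X(9-X)^2/(3+X)^3$, and (\ref{law}) follows.
\end{proof}

In particular, suppose $1-S$ decays faster than every power of $r$ along a single ray $\theta={\rm const}$, off the axis and off the countably many zeros of the $P_N''$. Then the exterior is Kerr near infinity. This weakens the hypothesis of \cite{WB}.

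\begin{corollary}
Let the exterior be reflection symmetric and not Kerr near infinity, and let $r$ be sufficiently large. If $Q\ne Q_{\rm Kerr}$, then
\[
1-|S|=\frac{27\,(Q-Q_{\rm Kerr})^2\sin^4\theta}{4M^2r^4}\,\big(1+O(1/r)\big),
\]
and this decreases strictly from the equator to the poles. If $Q=Q_{\rm Kerr}$, the maximum of $\big|1-|S|\big|$ at fixed $r$ is not on the equator.
\end{corollary}

\begin{proof}
Reflection symmetry makes $\delta$ real for even $N$ and imaginary for odd $N$, and makes $|S|$ even in $y$. For $N=2$, (\ref{law}) gives $1-|S|=(1-y^2)^2r^{-4}H(1/r,y^2)$, with $H$ analytic and $H(0,\cdot)=27\delta^2/4M^2$. The logarithmic derivative with respect to $y^2$ is $-2/(1-y^2)+O(1/r)<0$.

For $N\ge3$ it suffices to show that $v=(1-y^2)P_N''$ does not have its largest modulus at $y=0$. For odd $N$, $v(0)=0$. For even $N\geq4$, $v$ has a zero in $(0,1)$, so $|v|$ has a nonzero local maximum at some $y_1>0$. With $y=\tanh\tau$ we have $v_{,\tau\tau}+pv=0$, where $p=N(N+1)(1-y^2)-4$. The function $p$ decreases on $[0,y_1]$, and $p(y_1)\ge0$. Suppose $v^2\le v(0)^2$ everywhere. Integrating $(pv^2+v_{,\tau}^2)_{,\tau}=p_{,\tau}v^2$ between the two critical points gives $p(y_1)v(y_1)^2>p(y_1)v(0)^2$, a contradiction.
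\end{proof}

\section{Wave extraction}

The quasi-Kinnersley frame of \cite{Beetle,Ner05} is a transverse frame, meaning that $\Psi_1=\Psi_3=0$. Ways to fix its spin and boost were proposed in \cite{NE} and by Zhang et al.\ \cite{Zhang}, whose local rule uses the gradient of the Coulomb scalar. These methods are designed to recover the Kinnersley tetrad, and with it Teukolsky's linear theory \cite{Teuk}.

Lehner and Moreschi \cite{LM} instead aim at the Bondi frame, correcting $\Psi_4$ with the conformal factor of the extraction sphere (see also \cite{Helfer}). Their $m$ is tangent to the sphere, so their tetrad cannot be the twisting Kinnersley tetrad of a spinning black hole. One can also reach null infinity by a further evolution \cite{Bishop,ZNB}.

We borrow the use of the Coulomb gradient from \cite{Zhang}, and uniformization and the transport of angles from \cite{LM,Helfer,Bishop}. Balanced uniformization is used for perturbations of Kerr in \cite{KS}.

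\paragraph{Setting.}
We use signature $(-+++)$, with $\ell\cdot n=-1$ and $m\cdot\bar m=1$. The Weyl spinor acts on symmetric spinors by
\begin{equation}\label{map}
\varphi_j\mapsto\Psi_{j+2}\varphi_0-2\Psi_{j+1}\varphi_1+\Psi_j\varphi_2,\qquad j=0,1,2 .
\end{equation}
The eigenvalues are $-2\chi$, where $4\chi^3-I\chi+J=0$. For a simple root, that is $12\chi^2\ne I$, the eigenspinor has two distinct null directions, which depend smoothly on the Weyl tensor. They define a transverse frame with $\Psi_2=\chi$ and $I=\Psi_0\Psi_4+3\chi^2$. The Coulomb scalar is the root that continues the simple root of type D \cite{Beetle,Ner05}.

Let the vacuum metric $g$ have a smooth piece of future null infinity $\scri\cong{\rm interval}\times S^2$, with $\hat g=\Omega^2g$. We use the following standard facts \cite{PR}. Call a tetrad \emph{regular} if the vectors $\hat\ell=\Omega^{-2}\ell$, $\hat m=\Omega^{-1}m$ and $\hat n=n$ extend smoothly to $\scri$. Then the $\Omega^{k-5}\Psi_k$ are components of the smooth rescaled Weyl tensor. We put $\hat\chi=\Omega^{-3}\chi$ and $\hat I=\Omega^{-6}I$.

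A \emph{Bondi frame} is a choice of $\Omega=1/r$ and of coordinates $(u,\theta,\phi)$ on $\scri$ such that $\hat\nabla\Omega=\partial_u$ there and the induced metric is
\[
d\omega^2=2e\bar e,\qquad e=(d\theta+i\sin\theta\,d\phi)/\sqrt2 .
\]
Any cut of $\scri$, with any conformal map of it to the unit sphere, determines a Bondi frame in which the cut is $u=0$. The Bondi tetrad at $\scri$, with dyad $(o,\iota)$, has $\hat n=\partial_u$, and $\hat m$ tangent to the cuts with covector $e$. Let $\psi_k$ be the rescaled Weyl scalars in this tetrad. The news $\dot{\bar\sigma}$ satisfies $\psi_4=-\ddot{\bar\sigma}$ and $\psi_3=-\eth\dot{\bar\sigma}$.

Our one hypothesis on the curvature is that the quasi-Kinnersley frame extends to $\scri$ and has an outgoing direction:
\begin{itemize}
\item[(H)] On $\scri$, $\hat\chi$ is a smooth, nonzero, simple root, and one of its two null directions, called outgoing, is nowhere tangent to $\scri$.
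\end{itemize}
This does not require weak waves. For example, (H) holds if $\psi_2\neq0$ and, for some continuous $\lambda>0$,
\begin{equation}\label{suff}
|\psi_k|\le\tfrac12\lambda^{k-2}|\psi_2|\qquad(k\ne2).
\end{equation}
To see this, boost so that $\lambda=1$. Gershgorin's theorem applied to (\ref{map}) gives a simple eigenvalue within $|\psi_2|$ of $-2\psi_2$. The rows $j=0,2$ then give $\max(|\varphi_0|,|\varphi_2|)\le\frac23|\varphi_1|$. By Rouch\'e's theorem $\varphi_0+2b\varphi_1+b^2\varphi_2$ has exactly one zero with $|b|<1$, and $o+b\iota$ is the outgoing direction.

\paragraph{The error of the transverse frame.}
Under (H) we can scale the transverse tetrad so that it is regular and its first spinor at $\scri$ is $o'=o+b\iota$. Its second spinor is then $\iota'=\iota+so'$ for some $s$. Let $T_4$ and $T_0$ be the limits of $r\Psi_4$ and $r^5\Psi_0$ in this tetrad.

\begin{proposition}\label{defect}
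On $\scri$,
\begin{equation}\label{exact}
\psi_4=T_4+6\hat\chi s^2+T_0s^4,\qquad
s^2=\frac{\psi_3^2+(\hat\chi-\psi_2)\psi_4}{12\hat\chi^2-\hat I}.
\end{equation}
If $\psi_2=-M+O(\eta)$ and the other $\psi_k$ are $O(\eta)$, then $T_4=\psi_4+2\psi_3^2/(3M)+O(\eta^3)$.
\end{proposition}

\begin{proof}
In the dyad $(o',\iota)=(o',\iota'-so')$ the scalars are
\[
\psi_2'=\hat\chi+s^2T_0,\qquad \psi_3'=-3s\hat\chi-s^3T_0,\qquad \psi_4'=T_4+6s^2\hat\chi+s^4T_0 .
\]
Hence $\psi_3'^2+(\hat\chi-\psi_2')\psi_4'=s^2(9\hat\chi^2-T_0T_4)=s^2(12\hat\chi^2-\hat I)$. Both $\psi_4$ and $\psi_3^2-\psi_2\psi_4$ are unchanged by $o\to o+b\iota$, which proves (\ref{exact}). In the last case $\hat\chi=\psi_2+O(\eta^2)$, so $s^2=\psi_3^2/(9M^2)+O(\eta^3)$.
\end{proof}

That $\Psi_4$ depends on the tetrad at second order is known \cite{CL}. Equation (\ref{exact}) gives the effect to all orders for the transverse frame, and shows that extrapolation in radius does not remove it. The error has the same order and frequencies as the quadratic quasinormal modes. A different spin and boost cannot cure it in general: the C-metric radiates \cite{AD}, yet it is of type D, so its transverse $\Psi_4$ vanishes identically. This is consistent with the test in \cite{BNW}, which concerned the linear regime. The full account of that test \cite{Ner06} uses a non-transverse tetrad.

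\paragraph{No local rule works.}
The next theorem applies to $W=|\Psi_4|$ in any tetrad built covariantly from finitely many derivatives of the metric at a point. The rule may also use constants such as a mass and a spin.

\begin{theorem}\label{nogo}
For every $k$ there are vacuum spacetimes with smooth $\scri$, arbitrarily close to Schwarzschild and satisfying (H), with the following property. If the value of a real function $W$ at each point depends only on the isometry class of the $k$-jet of $g$ there, then in no Bondi frame does $rW$ tend to $|\psi_4|$ on all of $\scri$.
\end{theorem}

\begin{proof}
We use the Robinson-Trautman metrics \cite{ES}
\[
g=-\Big(K-2\varrho\,\partial_\tau\ln f-\frac{2M}{\varrho}\Big)d\tau^2-2\,d\tau\,d\varrho+\varrho^2q,
\qquad \partial_\tau\ln f=-\frac{\Delta_qK}{12M},
\]
where $M>0$ and $q=f^{-2}d\omega^2$ has Gauss curvature $K$. Any smooth positive $f$ at $\tau=0$ gives a solution for $\tau\geq0$ \cite{Chr}. Take $\ell=\partial_\varrho$ and $m$ tangent to the spheres. Then $\Psi_0=\Psi_1=0$ and $\Psi_2=-M/\varrho^3$, so (H) holds. Also $\varrho|\Psi_4|$ tends to a nonzero constant times the norm of the trace-free Hessian of $\Delta_qK$. By the evolution equation, there is an $N$ such that the $N$-jet of $q(\tau)$ at $x\in S^2$ determines the $k$-jet of $g$, and $|\Psi_4|$, along the ray $(\tau,x)$.

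Choose a nearly round germ of $q$ for which this Hessian is nonzero. Take distinct points $x_1$, $x_2=-x_1$, $x_3$, $x_4=-x_3$. Copy the germ to $x_1,x_2,x_3$ by rotations, and to $x_4$ by a M\"obius map whose scale factor there is close to, but different from, $1$. Extend to a smooth $f$ close to $1$. The four germs are isometric, but
\begin{equation}\label{four}
f(x_1)=f(x_2)=f(x_3)\ne f(x_4).
\end{equation}
We can arrange for these $N$-jets to occur at an interior time $\tau_0>0$. To do so, embed $f$ in a family of initial data parametrized by their $N$-jets at the four points. The jets at time $\tau$ depend smoothly on $\tau\geq0$ and on the parameters, so the implicit function theorem applies for small $\tau_0$.

Now $W$ and $|\Psi_4|$ are each the same function of $\varrho$ on the four rays $(\tau_0,x_i)$. Every Bondi frame has $r\sim\alpha\varrho/f$, with $\alpha=\alpha_0+\vec\alpha\cdot x>0$. The tetrad above is regular and has $\hat n=(f/\alpha)\partial_u$ on $\scri$, so $r|\Psi_4|\to(f/\alpha)^2|\psi_4|$, which is nonzero on the four rays. If $rW\to|\psi_4|$, then $W/|\Psi_4|\to(\alpha/f)^2$, so $\alpha/f$ takes the same value at the four points. But $\alpha(x_1)+\alpha(x_2)=\alpha(x_3)+\alpha(x_4)$, which contradicts (\ref{four}).
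\end{proof}

\paragraph{The tetrad.}
Let $\mathcal T\cong[t_1,t_2]\times S^2$ be a worldtube, cut into spheres $\Sigma_t$ by the slicing. Fix a reference time $t_0\in[t_1,t_2]$.

\begin{enumerate}
\item \emph{Null directions.} Take $\ell$ future pointing along the outgoing direction of the transverse frame, and put $\beta=d\chi/\ell(\chi)$. Given $\ell$, the vector $m$ is free up to a phase and an added multiple of $\ell$. Fix the multiple, and hence $n$, by
\begin{equation}\label{frame}
(\beta+\bar\beta)_a\,m^a=0 .
\end{equation}
Put $\mu=m-\beta(m)\,\ell$. Neither $m$ nor $\mu$ depends on the scale of $\ell$.

\item \emph{Angles.} Regard $\mu$ as a one-form on $\mathcal T$. Let $V$ be the real vector field on $\mathcal T$ with $\mu(V)=0$ and $V(t)=1$. Give $\Sigma_{t_0}$ the metric $h=2|\chi|^{2/3}\mu\bar\mu$. Let $x=(\theta,\phi)$ map it conformally onto the unit sphere in $\mathbb R^3$, oriented so that $e$ is proportional to $\mu$, and balanced so that
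\begin{equation}\label{balance}
\int_{\Sigma_{t_0}}x\,dA_h=0 .
\end{equation}
Extend $x$ to $\mathcal T$ by $V(x)=0$.

\item \emph{Spin and boost.} Write $\mu=Ze+Z'\bar e$ on $\mathcal T$. Fix the scale of $\ell$ and the phase of $m$ by
\begin{equation}\label{spinboost}
Z\,\ell(\chi)=-3\chi .
\end{equation}

\item \emph{Time.} Solve $V(u)=-\ell\cdot V$ with $u=0$ on $\Sigma_{t_0}$. Regarding $\ell$ as a one-form on $\mathcal T$, define $b$ by $\ell+du=\bar b\,e+b\,\bar e$.
\end{enumerate}

These steps are well defined if $\chi$ is simple and nonzero, $\ell(\chi)\neq0$, and $\mu\wedge\bar\mu$ vanishes nowhere on the $\Sigma_t$. Indeed, the map $x$ exists and is unique up to a rotation, by uniformization and by the existence and uniqueness of the conformal barycentre of a measure without atoms \cite{DE}. Since $Z'=0$ at $t_0$ and $\mu\wedge\bar\mu=(|Z|^2-|Z'|^2)\,e\wedge\bar e$, we have $|Z|>|Z'|$ throughout. Under $\ell\to A\ell$ and $m\to e^{i\vartheta}m$, the left side of (\ref{spinboost}) is multiplied by $Ae^{i\vartheta}$, so that equation has exactly one solution.

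The input is the metric, the Weyl tensor and its first derivatives on $\mathcal T$. ADM data supply these through the Gauss-Codazzi and Bianchi identities. Only the direction of $V$ matters, so the slicing enters only through $\Sigma_{t_0}$.

\begin{theorem}\label{main}
(i) In Kerr with $M>0$, let the $\Sigma_t$ be any graphs over the $(\theta,\phi)$ sphere of outgoing Kerr coordinates. Then, with the polar axis along the spin, the construction gives exactly the Kinnersley tetrad, and $Z=r-ia\cos\theta$. For perturbations of Kerr, its $\Psi_4$ is Teukolsky's to first order.

(ii) Let a vacuum spacetime satisfy (H). Let the tubes $\mathcal T_\varepsilon$ be given by embeddings $F_\varepsilon=F_0+O(\varepsilon)$, in every $C^k$ norm of the conformal manifold, where $F_0$ embeds $[t_1,t_2]\times S^2$ in $\scri$ as a family of cuts. Then the construction is defined for small $\varepsilon$. With the rotation in step 2 suitably fixed, there is a Bondi frame whose coordinates agree with $(u,\theta,\phi)$ up to $O(\varepsilon)$, and in which $Z/r=1+O(\varepsilon)$ and
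\begin{equation}\label{wave}
\psi_4=Z\Psi_4+O(\varepsilon).
\end{equation}
More generally, for $k=0,\dots,4$,
\begin{equation}\label{all}
\psi_k=\sum_{j=0}^{4-k}\binom{4-k}{j}(-b)^jZ^{5-k-j}\Psi_{k+j}+O(\varepsilon).
\end{equation}
The errors are uniform, with the $\psi_k$ evaluated at $F_0$ and the other quantities at $F_\varepsilon$.
\end{theorem}

Here $\varepsilon$ plays the role of the inverse extraction radius. The spheres need not be round or centred, and the limiting cuts are arbitrary.

\begin{proof}
We first note that $x$ depends smoothly on $h$, modulo rotations. The linearization in $x$ of the conformality condition is the operator $\bar\partial$ on vector fields of the sphere. It is onto between H\"older spaces, and its kernel consists of the M\"obius fields. Along the M\"obius field $v-(v\cdot x)x$, the derivative of (\ref{balance}) is $\int(v-(v\cdot x)x)\,dA_h$, a positive definite linear function of $v\in\mathbb R^3$. So the combined linearization is onto, with the rotations as kernel, and the implicit function theorem applies.

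(i) Put $\zeta=r-ia\cos\theta$. In outgoing coordinates $(u,r,\theta,\phi)$ we have $\chi=-M/\zeta^3$, and the Kinnersley vectors are
\[
\ell=\partial_r,\qquad m=\frac{ia\sin\theta\,\partial_u+\partial_\theta+i\csc\theta\,\partial_\phi}{\sqrt2\,\bar\zeta}.
\]
As one-forms they are
\[
\ell=-du+a\sin^2\theta\,d\phi,\qquad
m=\frac{-ia\sin\theta\,du+|\zeta|^2d\theta+i(r^2+a^2)\sin\theta\,d\phi}{\sqrt2\,\bar\zeta}.
\]
By uniqueness it is enough to check that this tetrad meets our conditions. We have $\beta=d\zeta$, so $\beta+\bar\beta=2\,dr$ and (\ref{frame}) holds. Next $\beta(m)=ia\sin\theta/(\sqrt2\,\bar\zeta)$, so
\[
\mu=\frac{|\zeta|^2(d\theta+i\sin\theta\,d\phi)}{\sqrt2\,\bar\zeta}=\zeta e .
\]
Thus $h=M^{2/3}d\omega^2$, whatever the shape of $\Sigma_{t_0}$. The Kerr angles are therefore conformal and balanced, and they are constant along $V$. Finally $Z=\zeta$ and $\ell(\chi)=-3\chi/\zeta$, which is (\ref{spinboost}).

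Along a smooth family of metrics through Kerr the tetrad varies smoothly. The first-order perturbation of $\Psi_4$ is unaffected by first-order changes of tetrad and gauge \cite{Teuk}, which gives the last claim of (i).

(ii) Start with any Bondi frame. By (H), $\hat\chi$ and the outgoing direction are smooth near $\scri$. We provisionally normalize $\hat\ell(\Omega)=-1$. The one-form
\[
\nu=\frac{\Omega\,d\chi}{3\chi}=d\Omega+\frac{\Omega\,d\hat\chi}{3\hat\chi}
\]
is smooth and equals $d\Omega$ on $\scri$. This is the key point: whatever the waves do to $\hat\chi$, the gradient of $\chi$ becomes normal to $\scri$.

It follows that $\ell(\chi)\ne0$ near $\scri$, and that $\hat\beta=\Omega^2\beta=\nu/\nu(\hat\ell)$ is smooth and equals $-d\Omega$ on $\scri$. So (\ref{frame}) defines a regular tetrad whose $\hat m$ is tangent to $\scri$. On $\scri$ the vector $\partial_u=\hat\nabla\Omega$ is null, is orthogonal to $\hat m$, and has product $-1$ with $\hat\ell$. Hence $\hat n=\partial_u$ there. With a suitable provisional phase, the dyad at $\scri$ is $(o+b_0\iota,\iota)$ for some $b_0$. The one-forms $\Omega\mu=\hat m-\hat\beta(\hat m)\hat\ell$ and $\ell$ are smooth, and they pull back to $\scri$ as
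\begin{equation}\label{pull}
\Omega\mu=e,\qquad \ell=-du+\bar b_0\,e+b_0\,\bar e ,
\end{equation}
where $e$ and $u$ are those of the Bondi frame.

On $\mathcal T_\varepsilon$, (\ref{pull}) holds up to $O(\varepsilon)$ in every $C^k$ norm. So $\mu\wedge\bar\mu\ne0$ on the spheres, $V$ is within $O(\varepsilon)$ of a field tangent to the generators, and $h=|\hat\chi|^{2/3}d\omega^2+O(\varepsilon)$. By the first paragraph and the transport equation, $x=x_0+O(\varepsilon)$, where $x_0$ is conformal on the limiting cut at $t_0$ and is constant on the generators.

That cut and $x_0$ determine a Bondi frame. The construction does not refer to $\Omega$, so we may suppose that we started with this frame. Then the provisional tetrad has $\Omega Z=1+O(\varepsilon)$ and
\[
-\frac{Z\,\ell(\chi)}{3\chi}=-\Omega Z\,\nu(\hat\ell)=1+O(\varepsilon).
\]
The spin and boost required by (\ref{spinboost}) therefore differ from the identity by $O(\varepsilon)$. Comparing step 4 with (\ref{pull}) shows that $u$ is Bondi time and $b=b_0$, both up to $O(\varepsilon)$. Finally, $Z^{5-k}\Psi_k$ is within $O(\varepsilon)$ of the rescaled Weyl scalar in the dyad $(o+b_0\iota,\iota)$. Undoing this null rotation gives (\ref{all}), of which (\ref{wave}) is the case $k=4$.
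\end{proof}

Since $\psi_4=-\ddot{\bar\sigma}$, equation (\ref{wave}) extends the relation $\Psi_4=-\gamma_{,vv}$ tested in \cite{BNW} to nonlinear waves, with no symmetry and no special slicing. The case $k=3$ of (\ref{all}) reads
\[
\eth\dot{\bar\sigma}=bZ\Psi_4-Z^2\Psi_3+O(\varepsilon).
\]
Because $\eth$ is injective on spin weight $-2$, this gives the news on each complete sphere $u={\rm const}$, with no constant of integration.

\section{Conclusions}

Conditions (\ref{frame})--(\ref{spinboost}) select one quasi-Kinnersley tetrad for an arbitrary ADM slicing. It reproduces Teukolsky's $\Psi_4$ at finite radius and the full Bondi waveform at infinity. It gives up transversality and needs one uniformization of a sphere; Proposition~\ref{defect} and Theorem~\ref{nogo} show that no transverse or local prescription can do the same. The asymptotic result assumes a smooth $\scri$, hypothesis (H), and tubes that recede at bounded retarded time. We have not implemented the method. Whether (H) holds throughout a given merger, and how numerical noise in $\chi$ affects the tetrad, must be checked in simulations.

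For rotating stars, the first multipole moment that differs from Kerr fixes both the fall-off and the angular pattern of $1-S$, at any rotation rate. Far from the star, the equatorial value bounds the deviation from type D if the quadrupole is not that of Kerr, and fails to do so for every other reflection-symmetric non-Kerr exterior. These are far-field statements, and they give no bound at the stellar surface.

\end{document}
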